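\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\qa}{q_\alpha}
\newcommand{\pa}{p_\alpha}

\begin{document}

\title[Endpoint restriction estimates for eigenfunctions]{Endpoint $L^p$ restriction estimates for eigenfunctions on Riemannian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants, the largest possible $L^p$ norm of a Laplace eigenfunction on a compact surface with respect to an $\alpha$-dimensional measure, for all $0<\alpha\le2$ and $2\le p\le\infty$. The factor $\lambda^\eps$ in the theorem of Gao, Miao and Xi can be removed for every pair $(\alpha,p)$ except $(\frac12,2)$, where the exact loss is $(\log\lambda)^{1/2}$. We also show that for $p>2$ an eigenfunction can saturate one of these bounds only if it saturates Sogge's $L^6$ bound. Consequently, on surfaces of nonpositive curvature the bounds improve by a power of $\log\lambda$ for every $\alpha$-dimensional measure and every $p>2$.
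\end{abstract}
\maketitle

\section{Introduction}

\subsection{Restriction of eigenfunctions to fractal measures}
Let $(M,g)$ be a smooth compact Riemannian surface without boundary, and let $-\Delta_ge_\lambda=\lambda^2e_\lambda$ with $\lambda\ge2$ and $\|e_\lambda\|_{L^2(M)}=1$. The optimal bounds for $\|e_\lambda\|_{L^p(M)}$ are due to Sogge \cite{So88}, and those for the $L^p$ norm along a curve to Burq, G\'erard and Tzvetkov \cite{BGT}. Eswarathasan and Pramanik \cite{EP} placed both in a one-parameter family of problems.

For $0<\alpha\le2$, call a Borel probability measure $\mu$ on $M$ \emph{$\alpha$-dimensional} if $\mu(B(x,r))\le C_\mu r^\alpha$ for all $x$ and $r$. Put
\[
\delta(\alpha,p)=\max\Big\{\frac12-\frac\alpha p,\ \frac14-\frac{(\alpha-1)_+}{2p}\Big\},\qquad \pa=\min\{4\alpha,\,2\alpha+2\}.
\]
On the sphere, the first exponent comes from zonal harmonics and the second from highest-weight harmonics. They agree at $p=\pa$. The correct power of $\lambda$ was found in \cite{EP} when $\alpha\le1$ or $p\ge4\alpha$, and in general by Gao, Miao and Xi.

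\begin{theorem}[\cite{GMX}]\label{thm:GMX}
If $\mu$ is $\alpha$-dimensional, $2\le p\le\infty$ and $\eps>0$, then $\|e_\lambda\|_{L^p(\mu)}\le C_\eps\lambda^{\delta(\alpha,p)+\eps}$.
\end{theorem}

The $TT^*$ argument of \cite{EP} has no loss when $p>4\alpha$, or when $\alpha\le1$ and $p\ne4\alpha$, and it loses a logarithm at $p=4\alpha$. For $1<\alpha<2$ and $p<4\alpha$, the loss in Theorem \ref{thm:GMX} comes from an induction on scales. Our main result gives the exact order of growth in all cases. Let $E_\lambda$ be the span of the eigenfunctions with frequency in $[\lambda,\lambda+1]$.

\begin{theorem}\label{thm:main}
Let $0<\alpha\le2$, $2\le p\le\infty$, and let $\mu$ be $\alpha$-dimensional. For every $u\in E_\lambda$,
\begin{equation}\label{eq:main}
\|u\|_{L^p(\mu)}\le C\|u\|_{L^2(M)}\cdot
\begin{cases}
\lambda^{\delta(\alpha,p)},&(\alpha,p)\ne(\frac12,2),\\
\lambda^{1/4}(\log\lambda)^{1/2},&(\alpha,p)=(\frac12,2),
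\end{cases}
\end{equation}
where $C=C(M,g,\alpha,p,C_\mu)$. If $\frac12<\alpha<2$ and $p=\pa$, the left side may be replaced by the larger Lorentz norm $\|u\|_{L^{p,2}(\mu)}$.

The estimate is sharp up to the constant. For each $\alpha$ there is an $\alpha$-dimensional measure on $S^2$ such that, for every $p$ and every degree $k\ge2$, some spherical harmonic of degree $k$ satisfies the reverse inequality.
\end{theorem}

The substance of the theorem is the range $1<\alpha<2$. There the case $p=2$ is a variable-coefficient, endpoint form of Wolff's theorem on circular means \cite{Wo}. The closest earlier result is the recent work of Zhao and Zhao \cite{ZZ}, who removed the $\eps$ from Wolff's theorem. Their estimate concerns $p=2$ and the translation-invariant extension operator, for which they also found the logarithm at $\alpha=\frac12$.

We follow their strategy at $p=2$. In the bilinear proof of Wolff's theorem \cite{Er}, all angular scales contribute equally. It therefore suffices to gain a power in the transversal case, and the gain comes from the Furstenberg set theorem of Ren and Wang \cite{RW}. Furstenberg estimates were applied to weighted extension problems earlier by Wu \cite{Wu}. Since our wave packets are curved, we use the curvilinear theorem of Orponen, Py\"or\"al\"a and Yi \cite{OPY}. The proof in \cite{ZZ} works at the wave-packet scale and uses a refined sixth moment estimate. We instead select two scales between which the measure is regular, and no decoupling is needed. The critical exponent is then reached by the interpolation method of Keel--Tao \cite{KT} and Bak--Seeger \cite{BaS}.

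\subsection{Eigenfunctions that saturate the bounds}
Sogge's critical estimate is $\|u\|_{L^6(M)}\lesssim\lambda^{1/6}\|u\|_{L^2(M)}$. Our second result says that any improvement of this one inequality carries over to all fractal measures.

\begin{theorem}\label{thm:ref}
Let $0<\alpha\le2$ and $2\le p\le\infty$. Suppose that $p>2$ or $\frac12<\alpha\le1$. There are $c=c(\alpha,p)>0$ and $C=C(M,g,\alpha,p,C_\mu)$ such that, for all $\alpha$-dimensional $\mu$ and all $u\in E_\lambda$ with $\|u\|_{L^2(M)}=1$,
\begin{equation}\label{eq:ref}
\|u\|_{L^p(\mu)}\le C\lambda^{\delta(\alpha,p)}\big(\lambda^{-1/6}\|u\|_{L^6(M)}\big)^{c}.
\end{equation}
For every other pair $(\alpha,p)$ this statement is false on $S^2$.
\end{theorem}

Blair and Sogge \cite{BS} proved that $\|e_\lambda\|_{L^6(M)}\lesssim\lambda^{1/6}(\log\lambda)^{-\eps_0}$ for some $\eps_0>0$ when the curvature is nonpositive. A gain of this size would be invisible in the presence of a factor $\lambda^\eps$. Here it gives the following.

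\begin{corollary}
If $(M,g)$ has nonpositive curvature and $(\alpha,p)$ is as in Theorem \ref{thm:ref}, there is $c>0$ such that every $\alpha$-dimensional measure $\mu$ satisfies
\[
\|e_\lambda\|_{L^p(\mu)}\le C\lambda^{\delta(\alpha,p)}(\log\lambda)^{-c}.
\]
\end{corollary}

Critical estimates of this kind were known for geodesics \cite{XZ,Bl} and for curves of nonvanishing geodesic curvature \cite{Pa}. Hou and Huang \cite{HH} proved weighted $L^2$ geodesic restriction bounds in terms of Kakeya--Nikodym norms. The corollary makes no assumption on the support of $\mu$. We have not determined the best value of $c$.

As in \cite{So17,XZ}, we prove Theorem \ref{thm:ref} by interpolating an improved weak-type bound with a Lorentz bound. When $\alpha\le1$ we also adapt the bootstrapping argument of Orponen, Shmerkin and Wang \cite{OSW} for radial projections.

\subsection{Organization}
Section \ref{s2} reduces \eqref{eq:main} to Propositions \ref{prop:L2} and \ref{prop:crit} and collects the tools. These propositions are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} proves \eqref{eq:ref}, and Section \ref{s6} contains the examples.

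\subsection{Notation}
We write $A\lesssim B$ for $A\le CB$, with $C$ independent of the scales and of the functions, and $A\approx B$ if $A\lesssim B\lesssim A$. Put $\langle x\rangle=1+|x|$ and $\qa=\pa/2$. Squares are half-open and axis-parallel. A square $Q$ has center $x_Q$ and side $\ell(Q)$, a power of $2$, and its subsquares are those obtained by repeated bisection. All scale parameters other than $\lambda$ are dyadic.

\section{Preliminaries}\label{s2}

\subsection{Reduction to oscillatory integral operators}

\begin{definition}
A real phase on $\R^2\times[-2,2]$ is \emph{reduced} if
\[
\phi(x,\xi)=x_1\xi+\tfrac12x_2\xi^2+\cE(x,\xi),\qquad \|\cE\|_{C^4}\le c_0,\qquad\|\cE\|_{C^N}\le C_N\quad(N\ge5).
\]
Here $c_0$ is a small absolute constant and $(C_N)$ is any fixed sequence, on which implicit constants may depend.
\end{definition}

We use the standard semiclassical parametrix (see \cite{KTZ} and \cite[Chapter 10]{Zw}) in the following form. The inversion formula \eqref{eq:inv} is needed only in Section \ref{s5}.

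\begin{lemma}\label{lem:par}
Let $u\in E_\lambda$, $\|u\|_2=1$. Up to a uniform error $O(\lambda^{-10})$, $u$ is a sum of $O(1)$ functions $w$, each supported in a chart $\{|x|<1\}$ and satisfying $\|w\|_6\lesssim\|u\|_6$. After multiplying $w$ by a unimodular function and $\lambda$ by a constant,
\begin{align}
w(x)&=\lambda^{1/2}\int e^{i\lambda\phi(x,\xi)}a(x,\xi)F(x_2,\xi)\,d\xi+O(\lambda^{-10})\qquad(|x|<1),\label{eq:rep}\\
F(x_2,\xi)&=\lambda^{1/2}\int e^{-i\lambda\phi(x,\xi)}b(x,\xi)w(x)\,dx_1+O(\lambda^{-10}).\label{eq:inv}
\end{align}
Here $\phi$ is reduced, $a$ and $b$ are supported in $|\xi|<1$ and have uniformly bounded derivatives, $F(t,\cdot)=0$ for $|t|\ge1$, and $\|\partial_tF\|_{L^2(dt\,d\xi)}\lesssim1$.
\end{lemma}

\begin{proof}
Put $h=1/\lambda$. A microlocal partition of unity writes $u$, up to $O(h^\infty)$, as a finite sum of terms $w=Bu$, where $B$ is a semiclassical pseudodifferential operator localized to a small fixed neighborhood of a point of $S^*M$. Then $\|w\|_6\lesssim\|u\|_6$ and $\|(h^2\Delta_g+1)w\|_2\lesssim h$.

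Choose coordinates in which the point is $(0,dx_2)$ and $g(0)$ is the identity. Near it, $|\zeta|_g^2-1$ is an elliptic multiple of $\zeta_2-\varrho(x,\zeta_1)$, with $\varrho(0,\xi)=\sqrt{1-\xi^2}$. Extend $\varrho$ to a real compactly supported symbol, and let $P(t)$ be its Weyl quantization in $x_1$ at $x_2=t$. Then $\|(hD_t-P(t))w\|_2\lesssim h$. Let $\mathcal U(t)$ be the unitary propagator, $\mathcal F_h$ the unitary semiclassical Fourier transform, and $\chi$ a cutoff equal to $1$ near $\xi=0$. Set
\[
V(t)=\mathcal U(t)\mathcal F_h^{-1}\chi,\qquad F(t)=V(t)^*w(\cdot,t).
\]
Then $\|\partial_tF\|_2\lesssim1$. If the neighborhood is small enough, Egorov's theorem gives $V(t)F(t)=w(\cdot,t)+O(h^\infty)$. For small $t$, the kernel of $V(t)$ is $h^{-1/2}e^{i\phi_0/h}a+O(h^\infty)$, where $\partial_{x_2}\phi_0=\varrho(x,\partial_{x_1}\phi_0)$ and $\phi_0(x_1,0,\xi)=x_1\xi$. This gives both formulas with the phase $\phi_0$.

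In the coordinates $y=(\partial_\xi\phi_0(x,0),x_2)$ we have
\[
\phi_0(x,\xi)-\phi_0(x,0)=y_1\xi-y_2\xi^2H(y,\xi),\qquad H(0,0)=\tfrac12,
\]
with $H$ smooth. The substitution $y=(\epsilon^2z_1,-\epsilon z_2)$, $\xi=\epsilon\eta$ turns this into $\epsilon^3(z_1\eta+\frac12z_2\eta^2+O(\epsilon))$, with the error measured in $C^N$ on bounded sets. Fix $\epsilon$ small and cut off the error outside $|z|\le2$. Then choose $\chi$ and the neighborhood accordingly. These changes of variables preserve the slices $x_2=\text{const}$.
\end{proof}

For a reduced phase put $\phi^\lambda(x,\xi)=\lambda\phi(x/\lambda,\xi)$ and
\[
\cT f(x)=\int_{-1}^1e^{i\phi^\lambda(x,\xi)}f(\xi)\,d\xi .
\]
An \emph{$\alpha$-weight} is a Borel measure $\omega$ on $\R^2$ with $\omega(B)\le\ell(B)^\alpha$ for all squares $B$ of side at least $1$. From now on $Q$ denotes any square of side $R$, where $1\le R\le\lambda$.

\begin{proposition}\label{prop:L2}
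If $1<\alpha<2$ and $\omega$ is an $\alpha$-weight, then $\int_Q|\cT f|^2d\omega\lesssim R^{\alpha/2}\|f\|_2^2$.
\end{proposition}

\begin{proposition}\label{prop:crit}
If $\frac12<\alpha<2$ and $\omega$ is an $\alpha$-weight, then $\|\cT f\|_{L^{\pa,2}(Q,\omega)}\lesssim\|f\|_2$.
\end{proposition}

Write $\Phi_{x,y}=\phi^\lambda(x,\cdot)-\phi^\lambda(y,\cdot)$. Its derivatives of positive order are $O(|x-y|)$, and
\begin{equation}\label{eq:dich}
\text{either }|\Phi_{x,y}'|\gtrsim|x-y|\text{ on }[-2,2],\quad\text{or }|\Phi_{x,y}''|\gtrsim|x-y|\text{ on }[-2,2].
\end{equation}
The first holds if $|x_2-y_2|\le|x-y|/10$, and the second otherwise. By van der Corput's lemma,
\begin{equation}\label{eq:ker}
\Big|\int_{-1}^1e^{i\Phi_{x,y}}\psi\,d\xi\Big|\lesssim\langle x-y\rangle^{-1/2}
\end{equation}
whenever $\psi$ is bounded and has bounded variation. Schur's test for $\cT\cT^*$ gives
\begin{equation}\label{eq:schur}
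\int_Q|\cT f|^2d\omega\lesssim\sum_{1\le2^j\le R}2^{j(\alpha-1/2)}\,\|f\|_2^2 .
\end{equation}
Together with Proposition \ref{prop:L2}, this shows that
\begin{equation}\label{eq:L2all}
\int_Q|\cT f|^2d\omega\lesssim R^{(\qa-1)/2}\|f\|_2^2,\qquad\tfrac12<\alpha<2.
\end{equation}

\subsection{Propositions \ref{prop:L2} and \ref{prop:crit} imply \eqref{eq:main}}\label{s:imp}
If $\alpha=2$, then $\mu$ has bounded density and \eqref{eq:main} is Sogge's theorem. Let $\alpha<2$, and take $w$ as in Lemma \ref{lem:par}. For $E\subset[-1,1]$ put
\[
U_E(x)=\int_Ee^{i\phi^\lambda(x,\xi)}a(x/\lambda,\xi)F(x_2/\lambda,\xi)\,d\xi,\qquad A_E=\|\partial_tF\|_{L^2(\R\times E)}^2,
\]
and $U=U_{[-1,1]}$. Expand $a$ in a Fourier series in $\xi$ and write $F$ as the integral of $\partial_tF$. This gives
\begin{equation}\label{eq:major}
|U_E|\lesssim\sum_{k\in\mathbb Z}\langle k\rangle^{-2}\int_{-1}^1\big|\cT\big(e^{ik\cdot}1_E\,\partial_tF(t,\cdot)\big)\big|\,dt .
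\end{equation}
By Minkowski's inequality, linear and bilinear estimates for $\cT$ pass to $U_E$, with $A_E^{1/2}$ in place of $\|f\|_2$.

Let $\omega$ be $c\lambda^\alpha$ times the image under $x\mapsto\lambda x$ of the restriction of $\mu$ to the chart. For small $c$ this is an $\alpha$-weight, carried by $O(1)$ squares of side $R\approx\lambda$, and
\begin{equation}\label{eq:scale}
\|w\|_{L^p(\mu)}\lesssim\lambda^{\frac12-\frac\alpha p}\|U\|_{L^p(\omega)}+\lambda^{-10}.
\end{equation}
The same holds for Lorentz norms. Clearly $\|U\|_\infty\lesssim1$.

For $\alpha>\frac12$ we obtain \eqref{eq:main} at $p=2$ from \eqref{eq:L2all}, at $p=\pa$ from Proposition \ref{prop:crit}, and at $p=\infty$. H\"older's inequality gives the other exponents. For $\alpha<\frac12$, and for $(\alpha,p)=(\frac12,2)$, use \eqref{eq:schur} and H\"older's inequality. Finally, a $\frac12$-weight is an $\alpha'$-weight for every $\alpha'>\frac12$. So Proposition \ref{prop:crit} also gives $\|U\|_{L^p(\omega)}\lesssim1$ for $\alpha=\frac12$ and all $p>2$. \qed

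\subsection{Local mass and the locally constant property}
We call $f_1,f_2$ \emph{separated} if they are supported in intervals $I_1,I_2\subset[-1,1]$ of length $\frac12$ at distance at least $\frac12$. For such functions H\"ormander's $L^2$ estimate gives
\begin{equation}\label{eq:hor}
\|\cT f_1\,\cT f_2\|_{L^2(Q)}\lesssim\|f_1\|_2\|f_2\|_2 .
\end{equation}
Indeed, $\nabla_x\phi(x,\xi_1)+\nabla_x\phi(x,\xi_2)$ is a bi-Lipschitz function of $(\xi_1,\xi_2)\in I_1\times I_2$. Insert a cutoff to a square of side $\approx\lambda$, expand the square, integrate by parts in $x$ and apply Schur's test.

For $r\ge1$ let $\|\psi\|_{(r)}^2=\|\psi\|_{L^2(\R)}^2+r^{-2}\|\psi'\|_{L^2(\R)}^2$, and define
\begin{equation}\label{eq:mass}
m_r(f,x)=\sup_{\|\psi\|_{(r)}\le1}|\cT(\psi f)(x)|^2=\frac1{2\pi}\int_\R|\cT(e^{iv\cdot}f)(x)|^2\frac{dv}{1+v^2/r^2}.
\end{equation}
The equality is Plancherel's theorem. This quantity measures the part of $f$ that reaches the $r$-neighborhood of $x$. For a square $B$ put $m(f,B)=m_{\ell(B)}(f,x_B)$.

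Given $\delta$, let $I$ range over the dyadic intervals of length $\delta$ in $[-1,1]$, with centers $\xi_I$. Let $\psi_I$ be a smooth partition of unity on $[-1,1]$ with $\psi_I$ supported in $3I$ and $|\psi_I'|\lesssim\delta^{-1}$. Put $f_I=\psi_If$.

\begin{lemma}\label{lem:mass}
\begin{enumerate}[\rm(a)]
\item $\sum_{k\in\mathbb Z}m_r(e^{ikr\cdot}f,x)\lesssim\|f\|_2^2$.
\item If $|b|+|b'|/r\lesssim1$ on an interval containing the support of $f$, then $m_r(bf,x)\lesssim m_r(f,x)$. In particular $m_r(f,x)\approx m_r(f,y)$ when $|x-y|\lesssim r$.
\item If $f$ is supported in $N$ intervals of length $O(1/r)$, then $|\cT f(x)|^2\lesssim(N/r)\,m_r(f,x)$.
\item If $\delta\ge1/r$, then $m_r(\sum_{I\in\mathcal I}f_I,x)\lesssim\sum_{I\in\mathcal I}m_r(f_I,x)\lesssim m_r(f,x)$ for any family $\mathcal I$.
\item If $f$ is supported in an interval $J\subset[-1,1]$ with $|J|\ge\frac12$, there are $g_k\in L^2(J)$ with $\sum_k\|g_k\|_2\lesssim m(f,Q)^{1/2}$ and $|\cT f|\le\sum_k|\cT g_k|$ on $Q$.
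\item If $f_1,f_2$ are separated and $B$ ranges over the subsquares of $Q$ of side $r\ge1$, then
\[
\sum_Bm(f_1,B)\,m(f_2,B)\lesssim m(f_1,Q)\,m(f_2,Q).
\]
\end{enumerate}
\end{lemma}

By (e), a linear or bilinear estimate on $Q$ with $\|f\|_2^2$ on the right implies the same estimate with $m(f,Q)$ on the right.

\begin{proof}
Part (a) follows from \eqref{eq:mass} and Plancherel's theorem. For (b), extend $b$ by constants and use $\|b\psi\|_{(r)}\lesssim\|\psi\|_{(r)}$; then take $b=e^{i\Phi_{x,y}}$. For (c), test with a Lipschitz cutoff equal to $1$ on the support of $f$. For (d), let $\tilde\psi_I$ be cutoffs at scale $\delta$ equal to $1$ on $3I$. By bounded overlap,
\[
\sum_I\|\tilde\psi_I\psi\|_{(r)}^2\lesssim\|\psi\|_{(r)}^2,\qquad\Big\|\sum_I\psi_I\varphi_I\Big\|_{(r)}^2\lesssim\sum_I\|\varphi_I\|_{(r)}^2,
\]
and the two inequalities follow by duality.

(e) Functions in $H^1(J)$ extend to $\R$ with comparable $\|\cdot\|_{(R)}$ norm. By the Riesz representation theorem, there are $G_0,G_1\in L^2(J)$ of norm $\lesssim m(f,Q)^{1/2}$ such that
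\[
\cT(\psi f)(x_Q)=\int_J(G_0\psi+R^{-1}G_1\psi')\,d\xi .
\]
Take $\psi=e^{i\Phi_{x,x_Q}}$ and put $h_j=e^{-i\phi^\lambda(x_Q,\cdot)}G_j$. Then
\[
\cT f(x)=\cT h_0(x)+\cT(iR^{-1}\Phi_{x,x_Q}'h_1)(x).
\]
For $x\in Q$, the function $R^{-1}\Phi'_{x,x_Q}$ has an expansion $\sum c_k(x)e^{ik\xi}$ on $[-1,1]$ with $|c_k(x)|\lesssim\langle k\rangle^{-2}$. This proves (e).

(f) By (b), the sum is $\approx r^{-2}\int_Qm_r(f_1,x)m_r(f_2,x)\,dx$. Insert \eqref{eq:mass} and apply \eqref{eq:hor} and (e). The result is at most a constant times
\[
\prod_{i=1,2}\frac1r\int m(e^{iv\cdot}f_i,Q)\frac{dv}{1+v^2/r^2}.
\]
Each factor is $\approx m(f_i,Q)$, because the Poisson kernels at heights $r$ and $R$ convolve to the one at height $r+R$.
\end{proof}

Apply (b) and (c) on unit squares $B$, and then (f) with $r=1$. For separated $f_1,f_2$ and $X\subset Q$ we obtain
\begin{align}
\int_Q|\cT f_1\cT f_2|^2d\omega&\lesssim m(f_1,Q)\,m(f_2,Q),\label{eq:bil2}\\
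\int_X|\cT f_1\cT f_2|\,d\omega&\lesssim\Big(\sum_{\ell(B)=1}\omega(X\cap B)^2\Big)^{1/2}\big(m(f_1,Q)\,m(f_2,Q)\big)^{1/2}.\label{eq:bil1}
\end{align}
The sum in \eqref{eq:bil1} is at most $\omega(X)$.

\subsection{Parabolic rescaling}

\begin{lemma}\label{lem:resc}
Let $q\ge1$, and let $I_1,I_2\subset[-1,1]$ be intervals of length at least $\frac12$. Suppose that
\[
\int_Q|\cT f_1\cT f_2|^qd\omega\lesssim R^\beta(\|f_1\|_2\|f_2\|_2)^q
\]
for all reduced phases, $\alpha$-weights, squares $Q$ and $f_i\in L^2(I_i)$. There is $\theta_0>0$, depending only on $(C_N)$, such that for $R^{-1/2}\le\theta\le2\theta_0$, $|\xi_0|\le1$ and $f_i$ supported in $\xi_0+\theta I_i$,
\[
\int_Q|\cT f_1\cT f_2|^qd\omega\lesssim\theta^{q-\qa}(\theta^2R)^\beta(\|f_1\|_2\|f_2\|_2)^q .
\]
\end{lemma}

\begin{proof}
The map $y(x)=(\partial_\xi\phi(x,\xi_0),\partial_\xi^2\phi(x,\xi_0))$ is a bi-Lipschitz diffeomorphism of $\R^2$ with bounded derivatives. With $z=(y_1/\theta,y_2)$, Taylor's formula gives
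\[
\phi(x,\xi_0+\theta\eta)=\phi(x,\xi_0)+\theta^2\tilde\phi(z,\eta),\qquad\tilde\phi=z_1\eta+\tfrac12z_2\eta^2+\theta\eta^3H(\theta z_1,z_2,\theta\eta),
\]
where $H$ has bounded derivatives. So $\tilde\phi$ is reduced if $\theta_0$ is small. Let $\tilde\cT$ be its operator with parameter $\theta^2\lambda$. Put $\tilde f(\eta)=\theta^{1/2}f(\xi_0+\theta\eta)$ and $Z(x)=\theta^2\lambda z(x/\lambda)$. Then $|\cT f(x)|=\theta^{1/2}|\tilde\cT\tilde f(Z(x))|$.

The preimage under $Z$ of a square of side $r\ge1$ is a bi-Lipschitz image of an $r\theta^{-1}\times r\theta^{-2}$ rectangle. Its $\omega$-measure is
\[
\lesssim\min\{\theta^{-1}(r/\theta)^\alpha,(r/\theta^2)^\alpha\}=\theta^{-\qa}r^\alpha .
\]
Hence $c\,\theta^{\qa}Z_*\omega$ is an $\alpha$-weight.

The set $Z(Q)$ is covered by $O(1)$ horizontal rows of squares $Q_k$ of side $\tilde R=\theta^2R$, with centers $Z_0+(k\tilde R,0)$, $|k|\lesssim\theta^{-1}$. The $z_1$-derivative of the error term in $\tilde\phi$ is $O(\theta^2)$. So the phase difference between $Q_k$ and $Q_0$ has $\eta$-derivative $k\tilde R+O(\tilde R)$. Lemma \ref{lem:mass}(a),(b) give $\sum_km(\tilde f_i,Q_k)\lesssim\|f_i\|_2^2$. Apply the hypothesis and Lemma \ref{lem:mass}(e) on each $Q_k$, and sum by Cauchy--Schwarz.
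\end{proof}

We combine this with the Whitney decomposition of \cite{TVV}. Write $\tau\sim\tau'$ if $\tau,\tau'$ are distinct nonadjacent dyadic intervals of equal length whose parents are adjacent. Rescaling by $2|\tau|$ makes them separated. If $f$ is supported in a dyadic interval of length $\theta_0$ and $\theta\le\theta_0$, then
\begin{equation}\label{eq:whit}
|\cT f|^2\le\sum_{\theta\le|\tau|\le\theta_0}\ \sum_{\tau'\sim\tau}|\cT(1_\tau f)\,\cT(1_{\tau'}f)|+3\sum_{|\tau|=\theta}|\cT(1_\tau f)|^2 .
\end{equation}

\begin{corollary}\label{cor:whit}
Let $1<\alpha<2$ and $c\ge0$. If $\int_Q|\cT f_1\cT f_2|\,d\omega\lesssim R^{\alpha/2-c}\|f_1\|_2\|f_2\|_2$ holds for all reduced phases, $\alpha$-weights, squares $Q$ and separated $f_1,f_2$, then
\[
\int_Q|\cT f|^2d\omega\lesssim R^{\alpha/2}\sum_{1\le4^j\le R}4^{-cj}\,\|f\|_2^2 .
\]
\end{corollary}

\begin{proof}
We may assume that $R$ is large. Split $f$ into $O(1)$ pieces and use \eqref{eq:whit} with $\theta\approx R^{-1/2}$. Here $\qa=\alpha+1$. By Lemma \ref{lem:resc}, the pairs of length $\theta'$ contribute $\lesssim R^{\alpha/2}(\theta'^2R)^{-c}\|f\|_2^2$. For the last sum, apply the lemma with $I_1=I_2$, $q=1$ and the trivial exponent $\beta=\alpha$. It contributes $\lesssim R^{\alpha/2}\|f\|_2^2$.
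\end{proof}

By \eqref{eq:bil1}, the hypothesis holds with $c=0$. Hence
\begin{equation}\label{eq:logW}
\int_Q|\cT f|^2d\omega\lesssim R^{\alpha/2}\log(2R)\,m(f,Q),\qquad1<\alpha<2 .
\end{equation}

\subsection{Tubes and an incidence estimate}
Fix $Q$, and for $x\in Q$ put $G_x=\Phi'_{x,x_Q}/(8R)$. These functions lie in the unit ball of $C^2[-2,2]$. By \eqref{eq:dich},
\begin{equation}\label{eq:transv}
\inf_{[-2,2]}\big(|G_x-G_y|+|G_x'-G_y'|\big)\approx\|G_x-G_y\|_{C^2}\approx|x-y|/R .
\end{equation}
For $\delta\ge1/R$, $|I|=\delta$ and $k\in\mathbb Z$, the \emph{$\delta$-tube} $T(I,k)$ with \emph{direction} $I$ is
\[
T(I,k)=\{x\in Q:|G_x(\xi_I)-k\delta|\le10\delta\}.
\]
Sums over tubes are sums over the indices $(I,k)$. Put $T_I(x)=T(I,\lfloor G_x(\xi_I)/\delta\rfloor)$. The following facts are immediate from the definitions and \eqref{eq:dich}.
\begin{enumerate}[(T1)]
\item A subsquare $B$ of side $\delta R$ is contained in $T_I(x_B)$. If $x\in B$ and $y\in Q\setminus T_I(x_B)$, then $|\Phi'_{x,y}|\gtrsim\delta R$ on $3I$.
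\item If $J\supset I$ is dyadic and $|J|\ge4\delta$, every $\delta$-tube through $x$ with direction $I$ lies in the $|J|$-tube $T_J(x)$.
\item Two points at distance $d$ lie in $O(R/d)$ common $\delta$-tubes.
\end{enumerate}
Given $f$, put $r=\delta R$ and $W_f(T(I,k))=m_r(e^{8ikr\cdot}f_I,x_Q)$. If $x\in T(I,k)$, then $\Phi'_{x,x_Q}=8kr+O(r)$ on $3I$. So Lemma \ref{lem:mass}(a),(b) give
\begin{equation}\label{eq:W}
\sum_TW_f(T)\lesssim\|f\|_2^2,\qquad m_r(f_I,x)\lesssim W_f(T)\quad\text{if $x\in T$ and $T$ has direction $I$}.
\end{equation}

A bounded subset $P$ of a metric space is a \emph{$(\delta,s,C)$-set} if $|P\cap B(x,\rho)|_\delta\le C\rho^s|P|_\delta$ for all $x$ and $\delta\le\rho\le1$. Here $|\cdot|_\delta$ is the $\delta$-covering number. We use the following theorem.

\begin{theorem}[{\cite[Theorem 1.11]{OPY}}]\label{thm:OPY}
Given $0<s\le1$, $0\le t\le2$, $\mathfrak T\ge1$ and $\gamma>0$, there are $\epsilon,\delta_0>0$ such that the following holds for dyadic $\delta\le\delta_0$. Let $\mathcal F$ be a nonempty $(\delta,t,\delta^{-\epsilon})$-set in the unit ball of $C^2[-2,2]$ with
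\[
\inf_{[-2,2]}\big(|G-\tilde G|+|G'-\tilde G'|\big)\ge\mathfrak T^{-1}\|G-\tilde G\|_{C^2}\qquad(G,\tilde G\in\mathcal F).
\]
For each $G\in\mathcal F$, let $\mathcal S(G)$ be a $(\delta,s,\delta^{-\epsilon})$-set of at least $N\ge1$ dyadic $\delta$-squares in $[-1,1]^2$ that meet the graph of $G$. Then
\[
\#\bigcup_{G}\mathcal S(G)\ge\delta^{\gamma-\min\{t,(s+t)/2,1\}}N .
\]
\end{theorem}

For a function $\nu\ge0$ on the directions, write $\nu(J)=\sum_{I\subset J}\nu(I)$, and let $|\nu|$ be its total mass.

\begin{lemma}\label{lem:inc}
Let $0<s\le1$, $0<t\le2$ and $0<\beta<\min\{t,\frac{s+t}2,1\}$. There is $\eta\in(0,1)$ such that the following holds for small $\delta$. Let $\mu$ be a measure on $Q$ with $\mu(B)\le(\ell(B)/R)^t$ for all subsquares of side at least $\delta R$. Let $W\ge0$ be a function on the $\delta$-tubes with $\sum W\le1$. Suppose that each point $x$ of a Borel set $X\subset Q$ carries a function $\nu_x\ge0$ with
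\[
\nu_x(I)\le\sum_{k:\,x\in T(I,k)}W(T(I,k)),\qquad|\nu_x|\ge\delta^\beta,\qquad\nu_x(J)\le\delta^{-\eta}|J|^s|\nu_x|
\]
for all directions $I$ and all dyadic $J$ with $\delta\le|J|\le1$. Then $\mu(X)\le\delta^\eta$.
\end{lemma}

\begin{proof}
Suppose that $\mu(X)>\delta^\eta$, and put $L=\log(1/\delta)$. Pigeonhole the values $\mu(X\cap B)$ over the subsquares of side $\delta R$, and pick one point of $X$ in each selected square. This gives a set $P$ with at most $\delta^{-2\eta}\rho^t\#P$ points in any ball of radius $\rho R\ge\delta R$.

For $x\in P$, discard the directions with $\nu_x(I)<\delta^2|\nu_x|$ and pigeonhole again. We get a set $\mathcal I_x$ of directions, of mass $\gtrsim|\nu_x|/L$, on which $\nu_x\approx a_x$. After passing to a fraction $\gtrsim L^{-2}$ of $P$, we may assume that $a_x=a$ and $N\le\#\mathcal I_x<2N$. Then $aN\gtrsim\delta^\beta/L$, and at most $\delta^{-2\eta}|J|^sN$ members of $\mathcal I_x$ lie in any dyadic $J$.

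Let $\mathcal S(G_x)$ consist of the dyadic $\delta$-squares containing the points $(\xi_I,G_x(\xi_I))$, $I\in\mathcal I_x$. It is a $(\delta,s,\delta^{-3\eta})$-set, and $\{G_x:x\in P\}$ is a $(\delta,t,\delta^{-3\eta})$-set by \eqref{eq:transv}. If $I\times[k\delta,(k+1)\delta)$ is one of these squares, then $\sum_{|k'-k|\le11}W(T(I,k'))\gtrsim a$. So the total number of squares is $\lesssim1/a\lesssim L\delta^{-\beta}N$. For small $\eta$ this contradicts Theorem \ref{thm:OPY}.
\end{proof}

\section{Proof of Proposition \ref{prop:L2}}\label{s3}
Throughout this section $1<\alpha<2$. By Corollary \ref{cor:whit}, it suffices to prove the following.

\begin{proposition}\label{prop:gain}
There is $c=c(\alpha)>0$ such that, for separated $f_1,f_2$,
\[
\int_Q|\cT f_1\cT f_2|\,d\omega\lesssim R^{\alpha/2-c}\|f_1\|_2\|f_2\|_2 .
\]
\end{proposition}

\subsection{A gain between two scales}

\begin{lemma}\label{lem:two}
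There is $\kappa=\kappa(\alpha)\in(0,1)$ with the following property. Let $R^{-1/2}\le\delta\le1$ and $r=\delta R$. Let $\cP$ be a family of subsquares of $Q$ of side $r$, each with $\omega(B)\le A$. Suppose that every subsquare of side $\rho\ge r$ contains at most $8\delta^{-\kappa}(\rho/r)^\alpha$ members of $\cP$. Then, for separated $f_1,f_2$,
\[
\sum_{B\in\cP}\int_B|\cT f_1\cT f_2|\,d\omega\lesssim\delta^\kappa\big(A\delta^{-\alpha}\,m(f_1,Q)\,m(f_2,Q)\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mass}(e), it suffices to obtain the bound $\delta^\kappa(A\delta^{-\alpha})^{1/2}$ when $\|f_i\|_2=1$. By \eqref{eq:bil1}, we may assume that $\delta$ is small. Put $s=(2-\alpha)/4$ and $\beta=\alpha/2+s/4$. Take $\eta$ from Lemma \ref{lem:inc} with $t=\alpha$, and let $\kappa=\min\{\eta,s\}/10$.

\emph{Step 1: concentrated directions.} Fix $B\in\cP$, and put $M_i=M_i(B)=\sum_Im(f_{i,I},B)$. By Lemma \ref{lem:mass}(d), $M_i\approx m(f_i,B)$. Call a dyadic interval $J$ with $\delta\le|J|\le1$ \emph{heavy} for $f_i$ if
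\[
\sum_{I\subset J}m(f_{i,I},B)>\delta^{-\eta/2}|J|^sM_i .
\]
There are at most $\delta^{\eta/2}\theta^{-s}$ heavy intervals of length $\theta$. Write $f_i=f_i^\circ+\sum_\theta f_i^\theta$. Here $f_i^\theta$ is the sum of the $f_{i,I}$ for which the largest heavy interval containing $I$ has length $\theta$, and $f_i^\circ$ is the sum of the remaining $f_{i,I}$. Let $M_i^\circ$ be the sum of $m(f_{i,I},B)$ over these remaining $I$.

Tile $B$ by squares $B'$ of side $1/\theta\le r$, and let $g$ be $f_2$ or $f_2^\circ$. By Lemma \ref{lem:mass}(b),(c), and by \eqref{eq:logW} with $\alpha/2<1-s$,
\[
\sup_{B'}|\cT f_1^\theta|^2\lesssim\delta^{\eta/2}\theta^{1-s}m(f_1^\theta,B'),\qquad\int_{B'}|\cT g|^2d\omega\lesssim\theta^{s-1}m(g,B').
\]
Cauchy--Schwarz and Lemma \ref{lem:mass}(f),(d) now give
\[
\int_B|\cT f_1^\theta\,\cT g|\,d\omega\lesssim\delta^{\eta/4}\sum_{B'}\big(\omega(B')\,m(f_1^\theta,B')\,m(g,B')\big)^{1/2}\lesssim\delta^{\eta/4}(AM_1M_2)^{1/2}.
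\]
The same holds with the indices exchanged. Sum in $\theta$, and apply \eqref{eq:bil1} to $f_1^\circ,f_2^\circ$. We obtain
\begin{equation}\label{eq:step1}
\int_B|\cT f_1\cT f_2|\,d\omega\lesssim A^{1/2}\Big[(M_1^\circ M_2^\circ)^{1/2}+\delta^{\eta/5}(M_1M_2)^{1/2}\Big].
\end{equation}

\emph{Step 2: summation.} We have $\#\cP\lesssim\delta^{-\alpha-\kappa}$, and $\sum_BM_1M_2\lesssim1$ by Lemma \ref{lem:mass}(f). So the second terms in the bracket sum to $O(\delta^{\eta/5-(\alpha+\kappa)/2})$. The same bound holds for the first terms, summed over those $B$ with $M_i^\circ\le\delta^{\eta/2}M_i$ for some $i$. Let $C_1$ be a large constant. The squares with $M_1^\circ,M_2^\circ\le C_1\delta^\beta$ contribute $O(\delta^{\beta-\alpha-\kappa})$.

Each remaining square satisfies $M_i^\circ>\max\{C_1\delta^\beta,\delta^{\eta/2}M_i\}$ for some $i$. Define $\nu_{x_B}(I)=m(f_{i,I},B)/C_1$ if $I$ lies in no heavy interval, and $\nu_{x_B}(I)=0$ otherwise. Then $|\nu_{x_B}|\ge\delta^\beta$ and $\nu_{x_B}(J)\le\delta^{-\eta}|J|^s|\nu_{x_B}|$. By \eqref{eq:W}, Lemma \ref{lem:inc} applies with $W$ a constant multiple of $W_{f_i}$, and with the measure giving mass $\delta^{\alpha+\kappa}/8$ to each $x_B$, $B\in\cP$. So there are $O(\delta^{\eta-\alpha-\kappa})$ remaining squares. By Cauchy--Schwarz they contribute $O(\delta^{(\eta-\alpha-\kappa)/2})$.

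The brackets in \eqref{eq:step1} therefore sum to $\lesssim\delta^{-\alpha/2}(\delta^{\eta/5-\kappa/2}+\delta^{s/4-\kappa})\lesssim\delta^{\kappa-\alpha/2}$.
\end{proof}

\subsection{Choosing the scales}

\begin{proof}[Proof of Proposition \ref{prop:gain}]
Let $\|f_i\|_2=1$, $R=2^n$ with $n$ large, and $\eps=\kappa/15$. For $x\in Q$ and $0\le j\le n$, let $Q_j(x)$ be the subsquare of side $2^j$ containing $x$, and put
\[
d_j=d_j(x)=\alpha j-\log_2\omega(Q_j(x)).
\]
Then $d_j\ge0$ and $d_{j+1}\le d_j+2$.

The unit squares with $d_0>\eps n$ satisfy $\sum\omega(B)^2\le R^{\alpha-\eps}$. For each $j$, the points with $d_j>2(n-j)+\eps n$ have measure at most $R^{\alpha-\eps}$, since there are $4^{n-j}$ subsquares of side $2^j$. By \eqref{eq:bil1}, all these points contribute $O(n^{1/2}R^{(\alpha-\eps)/2})$, and we discard them. At the other points,
\begin{equation}\label{eq:dj}
d_j\le2\min\{j,n-j\}+\eps n .
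\end{equation}

We claim that for each such point there are $j_1<j_2\le\min\{2j_1,n\}$, with $L=j_2-j_1\gtrsim_\kappa n$, such that
\begin{equation}\label{eq:claim}
d_j\ge d_{j_1}-\kappa L\quad(j_1\le j<j_2),\qquad d_{j_2}\le d_{j_1}+\kappa L .
\end{equation}
Let $d^*=d_{j_0}$ be the maximum of the $d_j$. If $d^*\le5\eps n$, take $j_1=\lceil n/2\rceil$ and $j_2=n$. Otherwise $\min\{j_0,n-j_0\}>2\eps n$ by \eqref{eq:dj}. Put $l=\lfloor\eps n/2\rfloor$. If $d_j\ge d^*-\kappa l$ throughout $[j_0-l,j_0]$ or throughout $[j_0,j_0+l]$, take that interval. If not, let $j_1<j_0<j_2$ be the indices nearest to $j_0$ at which $d_j<d^*-\kappa l$. Then $d_j\ge d_{j_1}$ for $j_1\le j<j_2$. Since $d_{j+1}\le d_j+2$, we also have $L\ge\kappa l/2$ and $d_{j_2}\le d_{j_1}+2$. This proves the claim.

Sort the points into $O(n^3)$ classes according to $j_1$, $j_2$ and $d=\lfloor d_{j_1}\rfloor$. Fix a class, and put $\delta=2^{-L}$ and $A=2^{\alpha j_1-d}$. Let $Q'$ be a subsquare of side $2^{j_2}$ that meets the class, and let $\cP$ consist of its subsquares of side $2^{j_1}$ that meet the class. Then $A/2<\omega(B)\le A$ for $B\in\cP$.

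By \eqref{eq:claim}, a subsquare of side $2^j$, $j_1\le j<j_2$, that contains a member of $\cP$ has measure at most $\delta^{-\kappa}2^{\alpha(j-j_1)}A$. This gives the counting hypothesis of Lemma \ref{lem:two} on $Q'$; for $j=j_2$, add over the four children. Also $A\delta^{-\alpha}\le2\delta^{-\kappa}\omega(Q')$ by \eqref{eq:claim}. Lemmas \ref{lem:two} and \ref{lem:mass}(f) bound the contribution of the class by a constant times
\[
\delta^{\kappa/2}\sum_{Q'}\big(\omega(Q')\,m(f_1,Q')\,m(f_2,Q')\big)^{1/2}\lesssim\delta^{\kappa/2}R^{\alpha/2}.
\]
Since $L\gtrsim_\kappa n$, summing over the classes completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:crit}}\label{s4}
Write $p=\pa$ and $q=\qa$. All norms in $x$ are taken with respect to $\omega|_Q$. Decompose the kernel of $\cT\cT^*$ as $\sum_{j\ge0}K_j$. The piece $K_0$ lives on pairs of equal or adjacent unit subsquares. For $j\ge1$, $K_j$ lives on pairs of distinct nonadjacent subsquares of side $2^{j-1}$ with adjacent parents. Each square occurs in $O(1)$ pairs. By \eqref{eq:ker} and \eqref{eq:L2all},
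\[
\|K_j\|_{L^1\to L^\infty}\lesssim2^{-j/2},\qquad\|K_j\|_{L^2\to L^2}\lesssim2^{j(q-1)/2}.
\]
Hence $\|K_j\|_{L^{a'}\to L^a}\lesssim2^{jq(1/a-1/p)}$ for $2\le a\le\infty$.

If $2\le a<p$, these bounds form an increasing geometric series. So on any square of side $2^j\le\lambda$, the norm of $\cT:L^2\to L^a$ is $\lesssim2^{jq(1/a-1/p)/2}$. Each block of $K_j$ is a product of such an operator and the adjoint of another. Therefore
\begin{equation}\label{eq:offd}
\|K_j\|_{L^{a'}\to L^b}\lesssim2^{\frac{jq}2\left(\frac1a+\frac1b-\frac2p\right)}
\end{equation}
for $2\le a,b<p$. It also holds for $a=b=\infty$. By interpolation, it holds for all $(1/a,1/b)$ in a neighborhood of $(1/p,1/p)$.

Let $g\in L^{p',2}$. Using its decreasing rearrangement, write $g=\sum_{k\in\mathbb Z}c_kg_k$, where $|g_k|\le2^{-k/p'}$, $\omega\{g_k\ne0\}\le2^k$ and $\|c\|_{\ell^2}\lesssim\|g\|_{L^{p',2}}$. Then $\|g_k\|_{a'}\le2^{-k(1/a-1/p)}$. Choose $1/a=1/p\pm\eps$ and $1/b=1/p\pm\eps$ in \eqref{eq:offd}, with the favorable signs. This gives
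\[
|\langle K_jg_k,g_l\rangle|\lesssim2^{-\eps|k-jq/2|-\eps|l-jq/2|}.
\]
By Schur's test,
\[
\|\cT^*(g\omega)\|_2^2\lesssim\sum_j\Big(\sum_k|c_k|2^{-\eps|k-jq/2|}\Big)^2\lesssim\|g\|_{L^{p',2}}^2 .
\]
The proposition follows by duality. \qed

\section{Proof of Theorem \ref{thm:ref}}\label{s5}
The main point is that separated waves satisfy an estimate below the critical exponent.

\begin{proposition}\label{prop:sub}
Let $\frac12<\alpha<2$. There is $q=q(\alpha)\in[1,\qa)$ such that, for separated $f_1,f_2$,
\[
\|\cT f_1\cT f_2\|_{L^q(Q,\omega)}\lesssim\|f_1\|_2\|f_2\|_2 .
\]
\end{proposition}

For $\alpha>1$ this is \eqref{eq:bil2}, with $q=2$. In the next two subsections we assume that $\frac12<\alpha\le1$, and we put $b=\alpha-\frac12$.

\subsection{Thin tubes}
The following lemma is a curved version of the bootstrapping argument in \cite{OSW}.

\begin{lemma}\label{lem:thin}
Let $0<\sigma<\alpha$ and $a>0$. There is $\eps>0$ such that the following holds for large $R$. Let $\mu_1,\mu_2$ be measures on $Q$ whose supports are at distance at least $R^{1-\eps}$. Suppose that $R^\alpha\mu_i$ are $\alpha$-weights, and that $\mu_i(T)\le R^\eps\delta^b$ for all $\delta$-tubes and all $\delta\ge1/R$. Then for $R^{-1}\le\delta\le R^{-a}$,
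\[
\sum_{T:\ \max_i\mu_i(T)\ge\delta^\sigma}\mu_1(T)\mu_2(T)\le R^{-\eps},
\]
where the sum is over $\delta$-tubes.
\end{lemma}

\begin{proof}
Call $\sigma$ admissible if the statement holds for every $a>0$. Any $\sigma<b$ is admissible, since the sum is then empty for small $\eps$. It suffices to show that if $\sigma<\alpha$ is admissible, then so is every $\sigma'<(\sigma+\alpha)/2$.

Choose $\beta\in(\sigma',(\sigma+\alpha)/2)$, and take $\eta$ from Lemma \ref{lem:inc} with $(s,t)=(\sigma,\alpha)$. Let $\eps_1$ be the exponent for $(\sigma,a\eta/4)$, and let $\eps$ be much smaller than all these parameters. Let $\mathbb T$ be the set of $\delta$-tubes with $\mu_1(T)\ge\delta^{\sigma'}$. By symmetry it suffices to bound
\[
S=\sum_{T\in\mathbb T}\mu_1(T)\mu_2(T)=\int\sum_{T\in\mathbb T,\ T\ni x}\mu_2(T)\,d\mu_1(x).
\]
For $x$ in the support of $\mu_1$ and $|J|\ge4\delta$, (T2) and (T3) give
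\begin{equation}\label{eq:bush}
\sum_{T\ni x}\mu_2(T)\lesssim R^\eps,\qquad\sum_{T\ni x,\ \text{direction in }J}\mu_2(T)\lesssim R^\eps\mu_2(T_J(x)).
\end{equation}

Call $I$ bad for $x$ if it lies in a dyadic $J$ with $4\delta\le|J|\le\delta^{\eta/4}$ and $\mu_2(T_J(x))\ge|J|^\sigma$. By \eqref{eq:bush} and the admissibility of $\sigma$ at each scale $|J|$, the bad directions contribute $O(R^{\eps-\eps_1}\log R)$ to $S$.

Put $\nu_x(I)=0$ if $I$ is bad. Otherwise let $\nu_x(I)$ be the sum of $\mu_2(T)$ over the $T\in\mathbb T$ through $x$ with direction $I$. By \eqref{eq:bush}, $|\nu_x|\lesssim R^\eps$ and $\nu_x(J)\lesssim R^\eps\delta^{-\eta/4}|J|^\sigma$ for all dyadic $J$ with $\delta\le|J|\le1$. Let
\[
\gamma=\min\{\eta/4,(\beta-\sigma')/2\},\qquad X=\{x:|\nu_x|\ge\delta^\gamma\}.
\]
For a small constant $c$, the weights $W(T)=cR^{-\eps}\mu_1(T)\mu_2(T)$ have sum at most $1$ by \eqref{eq:bush}. For $x\in X$, the functions $cR^{-\eps}\delta^{\sigma'}\nu_x$ satisfy the hypotheses of Lemma \ref{lem:inc}. So $\mu_1(X)\le\delta^\eta$, and
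\[
S\lesssim R^{\eps-\eps_1}\log R+\delta^\gamma+R^\eps\delta^\eta .
\]
This is at most $R^{-\eps}/2$ for small $\eps$ and large $R$.
\end{proof}

\subsection{Large values of separated waves}

\begin{lemma}\label{lem:large}
There is $\eps=\eps(\alpha)>0$ such that, for separated $f_1,f_2$ with $\|f_i\|_2=1$ and for large $R$, the set $X=\{x\in Q:\min_i|\cT f_i(x)|\ge R^{-1/4-\eps}\}$ satisfies $\omega(X)\le R^{\alpha-\eps}$.
\end{lemma}

\begin{proof}
Suppose not. Replace $\omega$ by $\omega|_X$ and put $\mu=R^{-\alpha}\omega$. Write $A\lessapprox B$ for $A\lesssim R^{C\eps}B$, with $C=C(\alpha)$.

\emph{Step 1: tubes carry little mass.} Let $T$ be a $\delta$-tube with direction $I$. The support interval $I_i$ of one of the $f_i$ is at distance at least $\frac14$ from $\xi_I$. Let $x,y\in T$ with $|x-y|\ge C\delta R$. Since $|\Phi'_{x,y}(\xi_I)|\lesssim\delta R$, the second alternative in \eqref{eq:dich} holds, and so $|\Phi_{x,y}'|\gtrsim|x-y|$ on $I_i$. Thus $\int_{I_i}e^{i\Phi_{x,y}}d\xi=O(|x-y|^{-1})$. For closer pairs use \eqref{eq:ker}. Schur's test gives $\int_T|\cT f_i|^2d\omega\lesssim(\delta R)^b+\log R$. By the definition of $X$,
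\begin{equation}\label{eq:tubes}
\mu(T)\lessapprox\delta^b .
\end{equation}

\emph{Step 2: choice of a scale.} Put $\Lambda=R^{9b/10}$. Let $r(x)$ be the least $r\ge1$ such that the subsquare $B\ni x$ of side $r$ has $\omega(B)\ge\Lambda r^{1/2}$. Since $\omega(B)\le r^\alpha$, we have $r(x)\ge R^{9/10}$. If $r_1\approx R^{1-b/20}$, the points with $r(x)>r_1$, or with no such $r$, have $\omega$-measure at most
\[
(R/r_1)^2\Lambda r_1^{1/2}\approx R^{\alpha-b/40}.
\]
So for small $\eps$ there is $r$ with $R^{9/10}\le r\le R^{1-b/20}$ such that $X'=\{x\in X:r(x)=r\}$ has $\mu(X')\gtrapprox1$.

Every subsquare of side $\rho<r$ meeting $X'$ has $\omega$-measure less than $\Lambda\rho^{1/2}$. Let $B$ be a subsquare of side $r$ meeting $X'$. By Schur's test, the squared norm of $\cT:L^2\to L^2(X'\cap B,\omega)$ is $\lesssim\Lambda\log R\le r^{-1/2}\omega(B)\log R$. Lemma \ref{lem:mass}(e) gives, for every $f$,
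\begin{equation}\label{eq:locB}
\int_{X'\cap B}|\cT f|^2d\mu\lessapprox r^{-1/2}\mu(B)\,m(f,B).
\end{equation}

\emph{Step 3: duality.} Choose $g$ with $|g|=1_{X'}$ and $\int\cT f_1\,\bar g\,d\mu=\int_{X'}|\cT f_1|\,d\mu$. Then $\|\cT^*(g\mu)\|_2^2\gtrapprox R^{-1/2}$. Split $Q$ into subsquares of side $\gamma R$ and expand this norm. By \eqref{eq:ker}, the pairs of equal or adjacent squares contribute $O(\gamma^bR^{-1/2})$. This is less than half of the total for a suitable $\gamma\gtrapprox1$. So there are two subsquares $Q_1,Q_2$ at distance at least $\gamma R$ such that, with $\mu_i=\mu|_{Q_i}$ and $f=\cT^*(g\mu_2)$,
\begin{equation}\label{eq:lower}
\int_{X'}|\cT f|\,d\mu_1\gtrapprox R^{-1/2}.
\end{equation}
Also $\|f\|_2^2\lesssim R^{-1/2}$ by \eqref{eq:ker}. For small $\eps$ we have $\gamma R\ge r$.

\emph{Step 4: heavy and light tubes.} Let $\delta=r/R\in[R^{-1/10},R^{-b/20}]$, and fix $\sigma\in(\frac12,\alpha)$. Call a $\delta$-tube heavy if $\mu_1(T)\ge\delta^\sigma$, and light otherwise. For a subsquare $B\subset Q_1$ of side $r$, let $f_B$ be the sum of the $f_I$ for which $T_I(x_B)$ is light. By \eqref{eq:locB}, Lemma \ref{lem:mass}(d), \eqref{eq:W} and (T1),
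\begin{equation}\label{eq:light}
\sum_B\int_{X'\cap B}|\cT f_B|^2d\mu\lessapprox r^{-1/2}\sum_{T\text{ light}}W_f(T)\mu_1(T)\lesssim r^{-1/2}\delta^\sigma R^{-1/2}=R^{-1}\delta^{\sigma-1/2}.
\end{equation}

Next, $\cT f_I(x)$ is the integral of $\int_{-1}^1e^{i\Phi_{x,y}}\psi_I\,d\xi$ against $g(y)\,d\mu_2(y)$. Let $x\in B$. For $y\in T_I(x_B)$ use \eqref{eq:ker}. For the other $y$ use (T1) and one integration by parts. This gives
\[
|\cT f_I(x)|\lessapprox R^{-1/2}\mu_2(T_I(x_B))+(\delta R)^{-1}.
\]
By \eqref{eq:tubes}, Lemma \ref{lem:thin} applies with $a=b/20$ if $\eps$ is small. It provides $\eps_1>0$, independent of $\eps$, such that
\begin{align*}
\sum_B\int_B|\cT(f-f_B)|\,d\mu_1&\lessapprox R^{-1/2}\sum_{T\text{ heavy}}\mu_1(T)\mu_2(T)+\delta^{-2}R^{-1}\\
&\le R^{-1/2-\eps_1}+R^{-4/5}.
\end{align*}
With \eqref{eq:lower} and \eqref{eq:light}, this gives $1\lessapprox\delta^{(\sigma-1/2)/2}+R^{-\eps_1}+R^{-3/10}$. For small $\eps$ this is a contradiction.
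\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sub} for $\alpha\le1$]
We may take $R\approx\lambda$ and $\|f_i\|_2=1$. For $0<h\lesssim1$, let $X=\{x\in Q:\min_i|\cT f_i|\ge h\}$. Let $L\approx C_1h^{-4}$ be dyadic, with $C_1$ large, and let $\eps$ be as in Lemma \ref{lem:large}. Every square $B$ of side $L$ satisfies
\[
\omega(X\cap B)\lesssim L^{\alpha(1-\eps/2)}.
\]
Indeed, apply Lemma \ref{lem:large} to $B$ if $L\le R$, and to $Q$ if $R<L\le R^{1+\eps}$. Otherwise use $\omega(Q)\le R^\alpha$.

By duality and \eqref{eq:ker},
\[
h^2\omega(X)^2\lesssim\iint_{X\times X}\langle x-y\rangle^{-1/2}d\omega\,d\omega\lesssim L^{-1/2}\omega(X)^2+L^{b(1-\eps/2)}\omega(X).
\]
The first term on the right can be absorbed, so $\omega(X)\lesssim h^{-4\alpha+2b\eps}$.

If $|\cT f_1\cT f_2|\ge h^2$, then $\max_i|\cT f_i|\ge h^{1-\gamma}$ or $\min_i|\cT f_i|\ge h^{1+\gamma}$. Use Proposition \ref{prop:crit} in the first case and the bound just proved in the second, with $\gamma>0$ small. We get
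\[
\omega\{x\in Q:|\cT f_1\cT f_2|\ge h^2\}\lesssim h^{-4\alpha+c}
\]
for some $c>0$. Since $\cT f_1\cT f_2$ is bounded, any $q\in(1,2\alpha)$ with $2q>4\alpha-c$ works.
\end{proof}

\subsection{Proof of \eqref{eq:ref}}
Put $D=\lambda^{-1/6}\|u\|_6$, so that $\lambda^{-1/6}\lesssim D\lesssim1$. By Theorem \ref{thm:main} we may assume that $D$ is small. Bernstein's inequality gives $\|u\|_\infty\lesssim\lambda^{1/3}\|u\|_6=\lambda^{1/2}D$, which is the case $p=\infty$.

If $\alpha\le\frac12$ and $p>2$, interpolate this with \eqref{eq:main} at an exponent in $(2,p)$. If $\alpha>\frac12$, it suffices to treat $p=\pa$. Indeed, H\"older's inequality and \eqref{eq:main} then give every $p>2$. For $\alpha\le1$ they also give $p=2$, since $\delta(\alpha,2)=\delta(\alpha,\pa)$ and $\mu(M)=1$. The case $\alpha=2$, $p=6$ is trivial.

So let $\frac12<\alpha<2$ and $p=\pa=2\qa$. We use the notation of Section \ref{s:imp}, with $R\approx\lambda$, and take all norms with respect to $\omega$.

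\emph{Step 1: a pointwise bound.} If $\tau$ is a dyadic interval of length $\theta\in[R^{-1/2},\theta_0]$, then
\begin{equation}\label{eq:point}
\|U_\tau\|_\infty\lesssim\theta^{1/2}\min\{A_\tau^{1/2},D^{3/4}\}.
\end{equation}
The first bound follows from \eqref{eq:major}. For the second, fix $|x|<1$ and $0<\kappa\le1$, and put $l=\kappa/(\lambda\theta^2)\le\kappa$. Choose $t$ with $|t-x_2|\le l$ and $\|w(\cdot,t)\|_6\le l^{-1/6}\|w\|_6$. Replacing $F(x_2,\cdot)$ by $F(t,\cdot)$ changes $U_\tau(\lambda x)$ by $O(\theta^{1/2}\kappa^{1/2})$. By \eqref{eq:inv}, what remains is $\lambda^{1/2}\int k(y_1)w(y_1,t)\,dy_1+O(\lambda^{-10})$, where
\[
k(y_1)=\int_\tau e^{i\lambda(\phi(x,\xi)-\phi(y,\xi))}a(x,\xi)b(y,\xi)\,d\xi,\qquad y=(y_1,t).
\]

Let $\zeta$ be the derivative of $\phi(x,\cdot)-\phi(y,\cdot)$ at the center of $\tau$. Then $|d\zeta/dy_1|\approx1$, and the second derivative of this difference is $O(|x-y|)=O(|\zeta|+l)$. When $|\zeta|\ge C/(\lambda\theta)$, the first derivative is therefore comparable to $\zeta$ on $\tau$, provided that $\theta_0$ is small. Integration by parts gives $|k|\lesssim\theta\langle\lambda\theta\zeta\rangle^{-1}$, so $\|k\|_{6/5}\lesssim\theta(\lambda\theta)^{-5/6}$. By H\"older's inequality,
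\[
|U_\tau(\lambda x)|\lesssim\theta^{1/2}(\kappa^{1/2}+\kappa^{-1/6}D)+\lambda^{-10}.
\]
Take $\kappa=D^{3/2}$.

\emph{Step 2: the square function.} Fix a dyadic interval $\tau_0$ of length $\theta_0$. All intervals below lie in $\tau_0$. Let $q$ be as in Proposition \ref{prop:sub}. By Lemma \ref{lem:resc} and \eqref{eq:major},
\begin{equation}\label{eq:pair}
\|U_EU_{E'}\|_q\lesssim|\tau|^{1-\qa/q}(A_EA_{E'})^{1/2}\qquad\text{if }E\subset\tau,\ E'\subset\tau',\ \tau\sim\tau',\ |\tau|\ge R^{-1/2}.
\end{equation}
For $R^{-1/2}\le\theta\le\theta_0$ put $S_\theta=\sum_{|\tau|=\theta}|U_\tau|^2$. Then
\[
\|S_\theta^2\|_{\qa}\le\sum_{\tau,\tau'}\|U_\tau U_{\tau'}\|_p^2 .
\]
If $\operatorname{dist}(\tau,\tau')\ge\theta/D$, the two intervals lie in a Whitney pair of length $\gtrsim\theta/D$. Interpolating \eqref{eq:pair} with $\|U_\tau U_{\tau'}\|_\infty\lesssim\theta(A_\tau A_{\tau'})^{1/2}$ gives
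\[
\|U_\tau U_{\tau'}\|_p^2\lesssim\theta D^{1-q/\qa}A_\tau A_{\tau'}.
\]
For each $\tau$ there are $O(1/D)$ other intervals $\tau'$. For these, \eqref{eq:point} and Proposition \ref{prop:crit} give $\|U_\tau U_{\tau'}\|_p^2\lesssim\theta D^{3/2}A_\tau$. Since $\sum A_\tau\lesssim1$, there is $c_1=c_1(\alpha)\in(0,1)$ such that
\begin{equation}\label{eq:square}
\int S_\theta^{2\qa}\,d\omega\lesssim\theta^{\qa}D^{c_1}.
\end{equation}

\emph{Step 3: a weak-type bound.} Put $K=D^{-c_1/(2\qa)}$. Given $h>0$, choose a dyadic $\theta\approx Kh^2$. By \eqref{eq:point}, the set $\{|U_{\tau_0}|>h\}$ is empty unless $h\lesssim D^{3/4}$, so we may assume that $\theta\le\theta_0$.

If $\theta\ge R^{-1/2}$, apply the decomposition \eqref{eq:whit} to $U_{\tau_0}$. By \eqref{eq:pair}, the sum over Whitney pairs has $L^q$ norm $\lesssim\theta^{1-\qa/q}$. With \eqref{eq:square}, Chebyshev's inequality gives
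\[
\omega\{|U_{\tau_0}|>h\}\lesssim h^{-2q}\theta^{q-\qa}+h^{-4\qa}\theta^{\qa}D^{c_1}\approx h^{-p}\big(K^{q-\qa}+D^{c_1/2}\big).
\]
If $\theta<R^{-1/2}$, then \eqref{eq:L2all} gives
\[
\omega\{|U_{\tau_0}|>h\}\lesssim h^{-2}\theta^{1-\qa}\approx h^{-p}K^{1-\qa}.
\]
Thus $\|U_{\tau_0}\|_{L^{p,\infty}}\lesssim D^{c_2}$ for some $c_2>0$. By Proposition \ref{prop:crit},
\[
\|U_{\tau_0}\|_p\lesssim\|U_{\tau_0}\|_{L^{p,2}}^{2/p}\|U_{\tau_0}\|_{L^{p,\infty}}^{1-2/p}\lesssim D^{c_2(1-2/p)}.
\]
Sum over the $O(1)$ intervals $\tau_0$ and use \eqref{eq:scale}. \qed

\section{Sharpness of the main results}\label{s6}

\subsection{Sharpness of Theorem \ref{thm:main}}
The examples for the powers of $\lambda$ are those of \cite{EP,GMX}; we use them with one fixed measure. Let $s$ and $y$ be longitude and latitude on $S^2$. For $0<\beta\le1$, let $\nu_\beta$ be a probability measure on $[0,1]$ with $0$ in its support, such that intervals of length $r\le1$ centered on the support have measure $\approx r^\beta$. A self-similar Cantor measure, or Lebesgue measure, will do. If $\alpha\le1$, let $\mu$ be $\nu_\alpha$ on the equator. If $\alpha>1$, let $d\mu=ds\,d\nu_{\alpha-1}(y)$ on $[0,1]^2$.

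The normalized zonal harmonic $\mathcal Z_k$ with pole at $s=y=0$ has size $\approx k^{1/2}$ on a ball of radius $c/k$. The normalized highest-weight harmonic $\mathcal H_k$ has size $\approx k^{1/4}$ on $|y|\le k^{-1/2}$. Hence
\[
\|\mathcal Z_k\|_{L^p(\mu)}\gtrsim k^{\frac12-\frac\alpha p},\qquad\|\mathcal H_k\|_{L^p(\mu)}\gtrsim k^{\frac14-\frac{(\alpha-1)_+}{2p}}.
\]

It remains to treat $(\alpha,p)=(\frac12,2)$. On the equator, the projection $\Pi_k$ onto harmonics of degree $k$ has kernel $\frac{2k+1}{4\pi}P_k(\cos(s-s'))$, and the Legendre polynomial satisfies
\[
P_k(\cos t)=\sum_{j=0}^kc_jc_{k-j}e^{i(k-2j)t},\qquad c_j=4^{-j}\binom{2j}j\approx\langle j\rangle^{-1/2}.
\]
Put $v=\Pi_k(e^{iks}\mu)$ and $\hat\mu(j)=\int e^{-ijs}d\mu$. Then
\[
\|v\|_2^2=\frac{2k+1}{4\pi}\sum_{j=0}^kc_jc_{k-j}|\hat\mu(2j)|^2\gtrsim k^{1/2}\sum_{j=0}^k\langle j\rangle^{-1/2}|\hat\mu(2j)|^2 .
\]
Positivity of the Fej\'er kernel gives, for $N\ge1$,
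\[
\sum_{j=0}^N|\hat\mu(2j)|^2\gtrsim N\,(\mu\times\mu)\{|s-s'|\le c/N\}\gtrsim N^{1/2}.
\]
Summation by parts yields $\|v\|_2^2\gtrsim k^{1/2}\log k$. Finally, $\|v\|_2^2=\int v\,e^{-iks}d\mu\le\|v\|_{L^2(\mu)}$. So $\|v\|_{L^2(\mu)}\gtrsim k^{1/4}(\log k)^{1/2}\|v\|_2$ for every $k\ge2$.

\subsection{Sharpness of the range in Theorem \ref{thm:ref}}
Let $p=2$. Fix a large integer $N$, and let $k$ be large in terms of $N$. The constants below do not depend on $N$.

If $\alpha\le\frac12$, let $u$ be $N^{-1/2}$ times the sum of $N$ zonal harmonics of degree $k$ with distinct, non-antipodal poles. Let $\mu$ have density $k^{2-\alpha}$ on the balls of radius $c/k$ about these poles.

If $1<\alpha\le2$, let $u$ be $N^{-1/2}$ times the sum of rotations of $\mathcal H_k$ concentrated on $N$ equally spaced great circles through the north pole. Let $\mu$ have density $k^{1-\alpha/2}$ on the $k^{-1/2}$-neighborhoods of these circles, within $|y|\le1$.

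In both cases the mass of $\mu$ tends to $0$ as $k\to\infty$, and we add a multiple of surface measure to make it $1$. Then $\mu$ is $\alpha$-dimensional with $C_\mu\lesssim1$. For instance, in the second case the thin part gives a ball of radius $r$ measure $\lesssim k^{1-\alpha/2}r^2$ if $r\le k^{-1/2}$, and $\lesssim(1+Nr)\,r\,k^{(1-\alpha)/2}$ otherwise.

As $k\to\infty$, the summands of $u$ become orthogonal in $L^2$, and their $L^6$ masses concentrate on disjoint sets. Each piece of $\mu$ contributes $\gtrsim N^{-1}k^{2\delta(\alpha,2)}$ to $\int|u|^2d\mu$. Hence
\[
\|u\|_2\approx1,\qquad k^{-1/6}\|u\|_6\approx N^{-1/3},\qquad\|u\|_{L^2(\mu)}\gtrsim k^{\delta(\alpha,2)}.
\]
Since $N$ is arbitrary, \eqref{eq:ref} fails for every $c>0$.

\begin{thebibliography}{GMX}
\bibitem[BaS]{BaS} J.-G. Bak and A. Seeger, \emph{Extensions of the Stein--Tomas theorem}, Math. Res. Lett. 18 (2011).
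\bibitem[Bl]{Bl} M. D. Blair, \emph{On logarithmic improvements of critical geodesic restriction bounds in the presence of nonpositive curvature}, Israel J. Math. 224 (2018).
\bibitem[BS]{BS} M. D. Blair and C. D. Sogge, \emph{Logarithmic improvements in $L^p$ bounds for eigenfunctions at the critical exponent in the presence of nonpositive curvature}, Invent. Math. 217 (2019).
\bibitem[BGT]{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds}, Duke Math. J. 138 (2007).
\bibitem[Er]{Er} M. B. Erdo\u gan, \emph{A note on the Fourier transform of fractal measures}, Math. Res. Lett. 11 (2004).
\bibitem[EP]{EP} S. Eswarathasan and M. Pramanik, \emph{Restriction of Laplace--Beltrami eigenfunctions to arbitrary sets on manifolds}, Int. Math. Res. Not. (2022); arXiv:1901.07018.
\bibitem[GMX]{GMX} C. Gao, C. Miao and Y. Xi, \emph{Refined $L^p$ restriction estimates for eigenfunctions on Riemannian surfaces}, arXiv:2411.01577.
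\bibitem[HH]{HH} J. Hou and X. Huang, \emph{Weighted geodesic restrictions of arithmetic eigenfunctions}, arXiv:2512.03291.
\bibitem[KT]{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).
\bibitem[KTZ]{KTZ} H. Koch, D. Tataru and M. Zworski, \emph{Semiclassical $L^p$ estimates}, Ann. Henri Poincar\'e 8 (2007).
\bibitem[OPY]{OPY} T. Orponen, A. Py\"or\"al\"a and G. Yi, \emph{Furstenberg set theorem for transversal families of functions}, arXiv:2508.19047.
\bibitem[OSW]{OSW} T. Orponen, P. Shmerkin and H. Wang, \emph{Kaufman and Falconer estimates for radial projections and a continuum version of Beck's theorem}, Geom. Funct. Anal. 34 (2024).
\bibitem[Pa]{Pa} C. Park, \emph{Eigenfunctions restriction estimates for curves with nonvanishing geodesic curvatures in compact Riemannian surfaces with nonpositive curvature}, arXiv:2112.04371.
\bibitem[RW]{RW} K. Ren and H. Wang, \emph{Furstenberg sets estimate in the plane}, arXiv:2308.08819.
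\bibitem[So1]{So88} C. D. Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal. 77 (1988).
\bibitem[So2]{So17} C. D. Sogge, \emph{Improved critical eigenfunction estimates on manifolds of nonpositive curvature}, Math. Res. Lett. 24 (2017).
\bibitem[TVV]{TVV} T. Tao, A. Vargas and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. 11 (1998).
\bibitem[Wo]{Wo} T. Wolff, \emph{Decay of circular means of Fourier transforms of measures}, Int. Math. Res. Not. (1999).
\bibitem[Wu]{Wu} S. Wu, \emph{Weighted $L^2$ estimates with applications to $L^p$ problems}, arXiv:2506.02650.
\bibitem[XZ]{XZ} Y. Xi and C. Zhang, \emph{Improved critical eigenfunction restriction estimates on Riemannian surfaces with nonpositive curvature}, Comm. Math. Phys. 350 (2017).
\bibitem[ZZ]{ZZ} Yingyu Zhao and Yunhao Zhao, \emph{Sharp Fourier decay of fractal measures on space curves in $\R^d$}, arXiv:2612.46961.
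\bibitem[Zw]{Zw} M. Zworski, \emph{Semiclassical analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.
\end{thebibliography}

\end{document}
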